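\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,bm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\bbD}{\mathbb D}
\newcommand{\bbI}{\mathbb I}
\newcommand{\vv}{{\bm v}}
\newcommand{\uu}{{\bm u}}
\newcommand{\jj}{{\bm j}}
\newcommand{\nn}{{\bm n}}
\newcommand{\ff}{{\bm f}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rh}{\varrho}
\newcommand{\Om}{\varOmega}
\newcommand{\Ga}{\varGamma}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\wP}{\widehat P}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dxt}{\,{\rm d}x{\rm d}t}
\newcommand{\dSt}{\,{\rm d}S{\rm d}t}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
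\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\sym}{sym}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\LARGE\bf The Stefan problem with a density jump\\[.3em]
and a pressure-dependent melting temperature}

\bigskip\bigskip

\noindent{\bf Summary}\\
Melting and freezing of a flowing material are studied in the Eulerian description. The two phases have different mass densities and different viscosities, and the melting temperature depends on the pressure by the Clausius-Clapeyron law. The phases may be exactly incompressible. The pressure that decides where the material melts is then a Lagrange multiplier, which is a priori only a measure. Existence of global weak solutions conserving the total energy and satisfying the entropy inequality is proved in two and three dimensions, for data of any size and for any finite viscosity contrast. The model contains no hyper-viscosity, capillarity, or phase-field regularization. The main step is the strong convergence of the densities, obtained from an estimate of Yudovich type for a Young measure.

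\smallskip
\noindent{\bf Keywords:} Solid-liquid phase transition, Stefan problem, Clausius-Clapeyron law, density constraint, phase-dependent viscosity, Eulerian formulation, weak solutions, Young measures.

\smallskip
\noindent AMS Classification: 35Q35, 35R37, 35D30, 76N10, 80A22.

\section{Introduction}

Ice floats on water, and it melts when compressed. The two facts are linked by the {\it Clausius-Clapeyron law}: the slope of the melting curve is the ratio of the jumps of entropy and of volume between the phases. The resulting effects matter at the base of glaciers, under the shells of icy moons, at the boundary of the Earth's inner core, and in the shrinkage of castings. The classical {\it Stefan problem} ignores them, cf.\ \cite{Vis}.

The existence theories coupling the Stefan problem with a flow usually keep equal densities and a fixed melting temperature, see e.g.\ \cite{DO,RU}. This also holds for the monolithic Eulerian model of T.\,Roub\'\i\v cek \cite{Rou}, which is the starting point of this article. That model includes elasticity, creep, and fracture, and its analysis uses a higher-order viscosity and a relaxed phase transition. A pressure-dependent transformation temperature is singled out in \cite[Sect.\,7]{Rou} as an open problem. Different densities were treated at small displacements in \cite{FR,KR,KRS}. For incompressible flowing phases of different densities separated by a sharp interface with surface tension, strong solutions exist locally in time \cite{PS}. We know of no published global result for large data that couples a flow with a volume jump and a melting temperature depending on the actual pressure.

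Such a result will be proved here. If both phases are incompressible, the density lies between their two densities, and the deviation of the pressure from the melting pressure is the multiplier for this constraint. The closest mathematical relatives are thus the {\it congested flows} of P.-L.\,Lions and N.\,Masmoudi \cite{LM}, see also \cite{PZ}, which are isothermal and have a one-sided constraint and constant viscosities. Their analysis, like that of compressible fluids \cite{Fei,FN,Lio}, rests on the effective viscous flux, which needs a shear viscosity independent of the density. Even without a constraint, the published extensions keep the shear viscosity constant \cite{VK}, impose an algebraic relation between the viscosities \cite{BVY}, or concern small perturbations of the viscous operator \cite{BJ}. In melting, however, the density is the phase indicator, and the viscosity must depend on it strongly.

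The constraint makes this dependence particularly difficult. The multiplier is bounded only in $L^1$ and, in the limit, is not a function of the density. Moreover, close to the constraint, one cannot expect oscillations of the velocity gradient to be bounded by those of the density: a tiny mushy region can contract quickly while its surroundings cannot contract at all. We follow the oscillations by Young measures and compensated compactness, as in \cite{Lio,Ser,Tar}, and condition the velocity gradient on an algebra of quantities transported by the flow. The complementarity condition then shows that the large part of the conditioned gradient is a singular integral of a {\it bounded} function. Yudovich's $L^q$-argument \cite{Yud} turns this into an Osgood inequality for the variance of the density, which therefore stays zero.

The model is formulated in Section~\ref{sec-model} and specialized to melting in Section~\ref{sec-melt}. Section~\ref{sec-anal} contains the existence theorem and its proof. The solid is here a creeping material, i.e.\ the elasticity and fracture of \cite{Rou} are not included. This and other limitations are discussed in Section~\ref{sec-rem}.

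\section{A thermomechanical model with a constrained mass density}\label{sec-model}

Let $\Om\subset\R^d$ be a bounded domain with boundary $\Ga$ and outward normal $\nn$. We put $I=[0,T]$, $Q=(0,T){\times}\Om$, and $\varSigma=(0,T){\times}\Ga$. The dot denotes the convective derivative $\partial_t+\vv{\cdot}\nabla$, and $\dev A=A-\frac1d(\tr A)\bbI$. The variables and data are the following:

\begin{center}
\fbox{\begin{minipage}[t]{19em}
$\rh$ mass density, valued in $[\rh_-,\rh_+]$\\
$\vv$ velocity\\
$\theta$ temperature\\
$p=\pi+P$ pressure\\
$P$ reaction to the density constraint\\
$\ff$ acceleration of gravity
\end{minipage}
\begin{minipage}[t]{21em}
$\psi$ free energy per unit mass\\
$w$, $\eta$ internal energy and entropy per unit mass\\
$\mu$, $K$ shear and bulk viscosities\\
$\kappa$ thermal conductivity\\
$\theta_{\rm ext}$ external temperature\\
$\alpha$ boundary heat-transfer coefficient
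\end{minipage}}
\end{center}

The free energy is $\psi(\rh,\theta)$ for $\rh\in[\rh_-,\rh_+]$ and $+\infty$ otherwise. With subscripts denoting partial derivatives, it determines
\begin{align}\label{state}
\pi=\rh^2\psi_\rh,\qquad \eta=-\psi_\theta,\qquad w=\psi+\theta\eta,\qquad c=w_\theta=-\theta\psi_{\theta\theta}\,.
\end{align}
The viscous stress is $\bbD\nabla\vv$ with
\begin{align}
\bbD(\rh,\theta)A=2\mu(\rh,\theta)\dev\sym A+K(\rh,\theta)(\tr A)\bbI\,,
\end{align}
and $\xi=\bbD\nabla\vv{:}\nabla\vv$ is the dissipation rate. We consider the system
\begin{subequations}\label{sys}\begin{align}
&\partial_t\rh+\dv(\rh\vv)=0\,,\label{sys-a}\\
&\rh\dot\vv=\dv\big(\bbD(\rh,\theta)\nabla\vv\big)-\nabla\big(\pi(\rh,\theta)+P\big)+\rh\ff\quad\text{ with }\ P\in N(\rh)\,,\label{sys-b}\\
&\rh\dot w-\dv\big(\kappa(\rh,\theta)\nabla\theta\big)=\xi-\pi(\rh,\theta)\dv\vv\,.\label{sys-c}
\end{align}\end{subequations}
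Here $N$ is the normal cone to $[\rh_-,\rh_+]$. Thus $P=0$ if $\rh_-<\rh<\rh_+$, while $P\ge0$ if $\rh=\rh_+$ and $P\le0$ if $\rh=\rh_-$. The boundary and initial conditions are
\begin{align}\label{BC}
\vv=\bm0\ \text{ and }\ \kappa\nabla\theta{\cdot}\nn=\alpha(\theta_{\rm ext}{-}\theta)\ \text{ on }\varSigma,\qquad
(\rh,\vv,\theta)|_{t=0}=(\rh_0,\vv_0,\theta_0)\,.
\end{align}

Where $\rh=\rh_\pm$, we have $\dot\rh=0$ and hence $\dv\vv=0$. The reaction therefore does no work, $P\dv\vv=0$. Testing \eqref{sys-b} by $\vv$ and \eqref{sys-c} by $1$ formally gives the {\it total energy balance}
\begin{align}\label{energy}
\frac{\rm d}{{\rm d}t}\int_\Om\frac\rh2|\vv|^2+\rh w\dx=\int_\Om\rh\ff{\cdot}\vv\dx+\int_\Ga\alpha(\theta_{\rm ext}{-}\theta)\,{\rm d}S\,.
\end{align}
The Gibbs relation $\theta\,{\rm d}\eta={\rm d}w-\pi\rh^{-2}{\rm d}\rh$ turns \eqref{sys-c} into the {\it entropy equation}
\begin{align}\label{entropy}
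\rh\dot\eta-\dv(\kappa\nabla\log\theta)=\xi/\theta+\kappa|\nabla\log\theta|^2\,.
\end{align}

\section{A specialization towards melting with the Clausius-Clapeyron law}\label{sec-melt}

Let the solid and the liquid be incompressible, with specific volumes $\tau_{\rm s}$ and $\tau_{\rm l}$, and let $a=\tau_{\rm l}-\tau_{\rm s}\ne0$. The liquid mass fraction $\chi\in[0,1]$ is determined by $1/\rh=\tau_{\rm s}+a\chi$, and $\rh_\pm$ are the densities of the two pure phases. Given a melting curve $p_{\rm m}(\theta)$ and a constant $c_0>0$, we take
\begin{align}\label{psi-inc}
\psi(\rh,\theta)=c_0\theta(1-\log\theta)-a\chi\,p_{\rm m}(\theta)\,.
\end{align}
Then $\pi=p_{\rm m}(\theta)$, and (\ref{sys}a,c) become
\begin{align}\label{Stefan}
\dv\vv=a\rh\dot\chi\quad\text{ and }\quad
\rh c\,\dot\theta+\rh\ell\dot\chi-\dv(\kappa\nabla\theta)=\xi\quad\text{ with }\ \ \ell=a\theta p_{\rm m}'(\theta)\,.
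\end{align}
The last formula is the Clausius-Clapeyron law for the {\it latent heat} $\ell$. The inclusion $P\in N(\rh)$ reads $\chi\in H(a(p_{\rm m}(\theta){-}p))$, with $H$ the set-valued Heaviside function. On a range where $\ell>0$, we can invert $p_{\rm m}$ to a function $\theta_{\rm m}$ and obtain
\begin{align}\label{CC}
\chi\in H\big(\theta-\theta_{\rm m}(p)\big)\,.
\end{align}
This is the two-phase Stefan relation, with the melting temperature evaluated at the unknown pressure. Both signs of $a$ are allowed; $a<0$ corresponds to water. Buoyancy comes directly from the force $\rh\ff$.

The analysis below covers \eqref{psi-inc} whenever
\begin{align}\label{pm}
p_{\rm m}\in C^2(0,\infty)\ \text{ is constant near $0$ and near $\infty$},\quad\text{ and }\quad|a|\,\theta\,|p_{\rm m}''(\theta)|\le c_0/2\,.
\end{align}
The inequality keeps the heat capacity $c=c_0+a\chi\theta p_{\rm m}''$ positive. Since $\int{\rm d}\theta/\theta$ diverges at both ends of $(0,\infty)$, any curve obeying this inequality on a compact temperature range can be extended to satisfy \eqref{pm}. This includes the usual linear law on an arbitrarily large range.

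\begin{remark}[{\sl Compressible phases}]\label{rem-comp}\upshape
Phases with a compressibility $k>0$ are described by
\[
\psi(\rh,\theta)=c_0\theta(1-\log\theta)+\min_{0\le\chi\le1}\Big(\frac1{2k}\Big(\frac1\rh-\tau_{\rm s}-a\chi\Big)^2-a\chi\,p_{\rm m}(\theta)\Big),
\]
where $\rh_\pm$ are now arbitrary limits of compression and dilation. The minimizer $\chi$ is the projection of $(1/\rh-\tau_{\rm s}+kp_{\rm m}(\theta))/a$ onto $[0,1]$. The pressure $\pi=(\tau_{\rm s}+a\chi-1/\rh)/k$ equals $p_{\rm m}(\theta)$ where $0<\chi<1$, and there the heat capacity gains the term $k\theta(p_{\rm m}')^2\ge0$. Under \eqref{pm}, this $\psi$ also satisfies the assumptions below. It is only of class $C^{1,1}$, which is why we assume no more. In both examples $\chi$ is a Lipschitz function of $(\rh,\theta)$, so the viscosities can be any admissible Lipschitz functions of $\chi$.
\end{remark}

\section{Analysis by penalization and Galerkin approximation}\label{sec-anal}

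We use the standard notation for Lebesgue, Sobolev, and Bochner spaces, and $C_{\rm w}(I;X)$ denotes weakly continuous functions. For a measure $P$, we write $P_{\rm a}$ for the density of its absolutely continuous part. A superscript $h$ denotes convolution in $x$ with a fixed non-negative mollifier of width $h$. We assume, with some $C_0,\theta_*>0$, that
\begin{subequations}\label{ass}\begin{align}
&\Om\ \text{ is bounded, connected, and smooth},\quad d\in\{2,3\},\quad 0<\rh_-<\rh_+\,,\\
&\psi\in C^{1,1}_{\rm loc}((0,\infty)^2)\ \text{ and, for a.a.\ $(\rh,\theta)$ with $\rh$ in a neighbourhood of $[\rh_-,\rh_+]$,}\nonumber\\
&\qquad 1/C_0\le-\theta\psi_{\theta\theta}\le C_0,\quad|\psi_\rh|+|\psi_{\rh\rh}|+\theta|\psi_{\rh\theta}|\le C_0,\quad\psi_{\rh\theta}=0\ \text{ if }\theta<\theta_*\,,\label{ass-psi}\\
&\mu,K,\kappa\ \text{ are continuous and bounded},\quad\mu,\kappa\ge1/C_0,\quad K\ge0,\nonumber\\
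&\qquad\text{and $\mu,K$ are Lipschitz continuous in $\rh$, uniformly in $\theta$}\,,\\
&\ff\in L^\infty(Q;\R^d),\quad\alpha\ge0\ \text{ is constant},\quad\theta_{\rm ext}\in C^1(I{\times}\Ga),\quad\theta_{\rm ext}\ge\theta_*\,,\\
&\vv_0\in L^2(\Om;\R^d),\quad\theta_0\in L^1(\Om),\quad\theta_0\ge\theta_*,\quad\rh_0\in L^\infty(\Om),\quad\rh_-\le\rh_0\le\rh_+\,,\\
&\rh_-<\frac1{|\Om|}\int_\Om\rh_0\dx<\rh_+\,.\label{ass-mean}
\end{align}\end{subequations}
For \eqref{psi-inc}, the last condition says only that the container is not filled by one pure phase. No monotonicity of $\pi(\cdot,\theta)$ is assumed. Note that $\pi$ is bounded and Lipschitz in $\rh$, and that $w$ and $\eta$ are Lipschitz for $\theta\ge\theta_*$.

As in \cite{LM}, the multiplier is a measure, so its product with the density has to be understood by regularization. As in \cite{Fei,FN}, the heat equation is replaced by an inequality together with the total energy balance.

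\begin{definition}[Weak solutions]\label{def}
Let $P_+,P_-$ be finite non-negative measures on $[0,T){\times}\Om$, let $P=P_+-P_-$, and let
\begin{align*}
&\rh\in C(I;L^1(\Om))\ \text{ with }\ \rh_-\le\rh\le\rh_+,\qquad
\vv\in L^\infty(I;L^2(\Om;\R^d))\cap L^2(I;H^1_0(\Om;\R^d)),\\
&\theta\in L^\infty(I;L^1(\Om))\cap L^s(I;W^{1,s}(\Om))\ \text{ for }1\le s<5/4,\quad\theta\ge\theta_*,\quad\nabla\log\theta\in L^2(Q;\R^d).
\end{align*}
Then $(\rh,\vv,\theta,P_+,P_-)$ is a weak solution to \eqref{sys}--\eqref{BC} if
\begin{subequations}\label{weak}\begin{align}
&\int_Q\rh(\partial_t\varphi+\vv{\cdot}\nabla\varphi)\dxt+\int_\Om\rh_0\varphi(0)\dx=0\label{weak-a}
\intertext{for all $\varphi\in C^1(\overline Q)$ with $\varphi(T)=0$, if}
&\int_Q\rh\vv{\cdot}\partial_t\uu+(\rh\vv{\otimes}\vv-\bbD\nabla\vv+\pi\bbI){:}\nabla\uu+\rh\ff{\cdot}\uu\dxt
+\int\dv\uu\,{\rm d}P+\int_\Om\rh_0\vv_0{\cdot}\uu(0)\dx=0\label{weak-b}
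\intertext{for all $\uu\in C^1_c([0,T){\times}\Om;\R^d)$, if}
&\lim_{h\to0}\int\varphi\,(\rh_+-\rh^h)\,{\rm d}P_+=\lim_{h\to0}\int\varphi\,(\rh^h-\rh_-)\,{\rm d}P_-=0\label{weak-c}
\intertext{for all $\varphi\in C_c([0,T){\times}\Om)$, if}
&\int_Q\kappa\nabla\theta{\cdot}\nabla\varphi-\rh w(\partial_t\varphi+\vv{\cdot}\nabla\varphi)\dxt-\int_\Om\rh_0w(\rh_0,\theta_0)\varphi(0)\dx\nonumber\\
&\hspace{10em}\ge\int_Q(\xi-\pi\dv\vv)\varphi\dxt+\int_\varSigma\alpha(\theta_{\rm ext}{-}\theta)\varphi\dSt\,,\label{weak-d}\\
&\int_Q\kappa\nabla\log\theta{\cdot}\nabla\varphi-\rh\eta(\partial_t\varphi+\vv{\cdot}\nabla\varphi)\dxt-\int_\Om\rh_0\eta(\rh_0,\theta_0)\varphi(0)\dx\nonumber\\
&\hspace{10em}\ge\int_Q\Big(\frac\xi\theta+\kappa|\nabla\log\theta|^2\Big)\varphi\dxt+\int_\varSigma\alpha\frac{\theta_{\rm ext}{-}\theta}\theta\varphi\dSt\label{weak-e}
\end{align}\end{subequations}
for all $0\le\varphi\in C^1(\overline Q)$ with $\varphi(T)=0$, and if \eqref{energy} integrated over $(0,t)$, with the initial values from \eqref{BC}, holds as an equality for a.a.\ $t\in I$.
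\end{definition}

\begin{theorem}\label{thm}
Let \eqref{ass} hold. Then, for any $T>0$, the problem \eqref{sys}--\eqref{BC} has a weak solution in the sense of Definition~\ref{def}. Every weak solution satisfies $P_{\rm a}\in N(\rh)$ a.e.\ on $Q$ and $\dv\vv=0$ a.e.\ on $\{\rh=\rh_\pm\}$. In particular, under \eqref{pm}, this applies to the Stefan problem \eqref{psi-inc}--\eqref{CC} with incompressible phases.
\end{theorem}

\noindent{\it Proof.} We proceed in eight steps. Steps 1--4 construct approximate solutions and reduce the theorem to the strong convergence of their densities, which is proved in Steps 5--8. The exponents are chosen for $d=3$ and work also for $d=2$. Subsequences are not relabelled.

\medskip{\it Step 1: Approximation.}
Following the idea of \cite{PZ}, we replace the constraint by a singular pressure. For $\rh_-<r<\rh_+$ and $0<\eps<1$, put
\[
U(r)=(r-\rh_-)^{-4}+(\rh_+-r)^{-4}\qquad\text{and}\qquad P_\eps(r)=\eps\big(rU'(r)-U(r)\big).
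\]
Then $U''>0$ and $P_\eps$ increases from $-\infty$ to $+\infty$. Moreover $(U')^2\le CUU''$, $|P_\eps|\le C\eps U^{5/4}$, and $\eps U/|P_\eps|\to0$ at both endpoints.

We choose smooth $\theta_{0,\eps}\ge\theta_*$ converging to $\theta_0$ in $L^1(\Om)$. We also choose smooth $\rh_{0,\eps}$ with values in $(\rh_-,\rh_+)$, constant near $\Ga$, such that $\rh_{0,\eps}\to\rh_0$ in $L^2(\Om)$ and $\eps\|U(\rh_{0,\eps})\|_{L^\infty}+\eps\|\nabla\rh_{0,\eps}\|_{L^2}^2\to0$. Let $V_N\subset C_c^\infty(\Om;\R^d)$ be increasing finite-dimensional spaces whose union is dense in $W_0^{1,q}$ for all $q<\infty$, and let $V_N\ni\vv_{0,N}\to\vv_0$ in $L^2$.

Let $\psi_N(\rh,\theta)$ be the average of $\psi(\rh{+}a',b'\theta)$ against a smooth probability density supported in $|a'|\le1/N$, $1{-}1/N\le b'\le1$. For large $N$, the smooth functions $\psi_N$ satisfy \eqref{ass-psi} with uniform constants, and $\psi_N\to\psi$ in $C^1_{\rm loc}$. They define $\pi_N,\eta_N,w_N,c_N$ by \eqref{state}. By $\kappa_N$ we denote the mollification in $(t,x)$, at the scale $1/N$, of $\kappa(\rh,\theta)$ extended by $1/C_0$ outside $Q$.

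With the notation
\[
\jj=\rh\vv-\eps\nabla\rh,\qquad\cD z=\rh\,\partial_tz+\jj{\cdot}\nabla z,\qquad\xi_\eps=\xi+\eps^2U''(\rh)|\nabla\rh|^2,
\]
we look for $\rh$, $\theta$, and $\vv(t)\in V_N$ such that
\begin{subequations}\label{app}\begin{align}
&\partial_t\rh+\dv\jj=0\quad\text{ with }\ \nabla\rh{\cdot}\nn=0\ \text{ on }\varSigma,\label{app-a}\\
&\int_\Om(\cD\vv-\rh\ff){\cdot}\uu+\bbD\nabla\vv{:}\nabla\uu-\big(\pi_N+P_\eps(\rh)\big)\dv\uu\dx=0\quad\text{ for all }\uu\in V_N,\label{app-b}\\
&\theta\,\cD\eta_N-\dv(\kappa_N\nabla\theta)=\xi_\eps\quad\text{ with }\ \kappa_N\nabla\theta{\cdot}\nn=\alpha(\theta_{\rm ext}{-}\theta)\ \text{ on }\varSigma,\label{app-c}
\end{align}\end{subequations}
with the initial data $(\rh_{0,\eps},\vv_{0,N},\theta_{0,\eps})$. By \eqref{app-a}, we have $\cD z=\partial_t(\rh z)+\dv(z\jj)$ and $\cD\rh=\rh^2(\eps\Delta\log\rh-\dv\vv)$. Thus \eqref{app-c} has the two equivalent forms
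\begin{subequations}\begin{align}
&c_N\cD\theta-\dv(\kappa_N\nabla\theta)=\xi_\eps+\theta\,(\psi_N)_{\rh\theta}\,\cD\rh\,,\label{heat-theta}\\
&\cD w_N-\dv(\kappa_N\nabla\theta)=\xi_\eps+\pi_N(\eps\Delta\log\rh-\dv\vv)\,.\label{heat-w}
\end{align}\end{subequations}

To solve \eqref{app}, take $\widetilde\theta\in L^2(Q)$ and substitute $\widehat\theta=\max(\widetilde\theta,\theta_*)$ for the temperature in all coefficients. The coefficients of (\ref{app}a,b) are locally Lipschitz in $\rh$, so this subsystem has a unique local solution by the contraction argument of \cite[Sect.\,3.4]{FN}. The tests by $\eps U'(\rh)$ and by $\vv$ give
\begin{align}\label{mech}
\frac{\rm d}{{\rm d}t}\int_\Om\frac\rh2|\vv|^2+\eps U(\rh)\dx+\int_\Om\xi_\eps\dx=\int_\Om\pi_N\dv\vv+\rh\ff{\cdot}\vv\dx\,.
\end{align}
Since $\pi_N$ is bounded and $2\|\dev\sym\nabla\vv\|_{L^2}^2\ge\|\nabla\vv\|_{L^2}^2$ on $H_0^1$, we obtain, uniformly in $\widetilde\theta$, $N$, and $\eps$,
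\begin{align}\label{est-v}
\|\vv\|_{L^\infty(I;L^2)\cap L^2(I;H^1)}+\|\eps U(\rh)\|_{L^\infty(I;L^1)}+\|\xi_\eps\|_{L^1(Q)}\le C\,.
\end{align}
For fixed $N$ and $\eps$, parabolic regularity now bounds $\partial_t\rh$ and $\nabla^2\rh$ in every $L^q$, and hence $\nabla\rh$ in $L^\infty$. As $4>d$, a Lipschitz bound on $\rh$ and an $L^1$-bound on $U(\rh)$ keep $\rh$ at a positive distance from $\rh_\pm$; this is the argument of \cite{HK}. So the solution is global, and $\partial_t\vv$ is bounded. By compactness and uniqueness, $(\rh,\vv)$ depends continuously on $\widetilde\theta$.

We next solve \eqref{heat-theta} with $\widehat\theta$ substituted in $c_N$, $\kappa_N$, and the right-hand side. This is a linear problem with smooth $\kappa_N$ and a right-hand side in $L^2(Q)$. The test by $\partial_t\theta$ yields a unique solution, bounded in $H^1(Q)$ independently of $\widetilde\theta$. The mapping $\widetilde\theta\mapsto\theta$ is thus continuous and compact in $L^2(Q)$, and Schauder's theorem gives a fixed point. On $\{\theta<\theta_*\}$, the last term in \eqref{heat-theta} vanishes and $c_N(\rh,\theta_*)$ is a constant, both by \eqref{ass-psi}. The test by $\min(\theta{-}\theta_*,0)$ then shows $\theta\ge\theta_*$. Hence the fixed point solves \eqref{app}.

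\medskip{\it Step 2: A-priori estimates.}
By the Neumann condition, integration by parts, and $H^2$-regularity,
\[
\int_\Om|\nabla\rh|^4\dx=-\int_\Om\rh\dv(|\nabla\rh|^2\nabla\rh)\dx\le C\|\nabla\rh\|_{L^4}^2\|\Delta\rh\|_{L^2}\,,
\]
so that $\|\nabla\rh\|_{L^4}^2\le C\|\Delta\rh\|_{L^2}$. We test \eqref{app-a} by $-\eps\Delta\rh$ and use
$\int_\Om(\vv{\cdot}\nabla\rh)\Delta\rh\dx=\int_\Om\frac12|\nabla\rh|^2\dv\vv-\nabla\vv{:}(\nabla\rh{\otimes}\nabla\rh)\dx$. This gives
\[
\frac\eps2\frac{\rm d}{{\rm d}t}\|\nabla\rh\|_{L^2}^2+\eps^2\|\Delta\rh\|_{L^2}^2\le C\eps\|\nabla\vv\|_{L^2}\|\Delta\rh\|_{L^2}\,.
\]
Therefore, uniformly in $N$ and $\eps$,
\begin{align}\label{est-rho}
\|\eps\Delta\rh\|_{L^2(Q)}+\|\sqrt\eps\,\nabla\rh\|_{L^4(Q)}+\|\eps\Delta\log\rh\|_{L^2(Q)}+\|\cD\rh\|_{L^2(Q)}\le C\,.
\end{align}

Integrating \eqref{heat-w} bounds $\theta$ in $L^\infty(I;L^1(\Om))$. For $0<\sigma<1$, we test \eqref{heat-theta} by $\gamma(\theta)=\theta_*^{-\sigma}-\theta^{-\sigma}$ and put
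$\varTheta(\rh,\theta)=\int_{\theta_*}^\theta\gamma\,(w_N)_\theta\,{\rm d}\theta'\ge0$.
Since $(w_N)_\rh$ is bounded and $\gamma$ is bounded and monotone, integration by parts in $\theta'$ shows that $\varTheta_\rh$ is bounded. From $\gamma c_N\cD\theta=\cD\varTheta-\varTheta_\rh\cD\rh$ and \eqref{est-v}--\eqref{est-rho} we get the first of the estimates
\begin{align}\label{est-theta}
\int_Q\frac{|\nabla\theta|^2}{\theta^{1+\sigma}}\dxt\le C_\sigma,\qquad
\|\theta\|_{L^q(Q)}+\|\theta\|_{L^s(I;W^{1,s})}\le C_{q,s}\quad\text{ for }q<\frac53,\ s<\frac54\,.
\end{align}
The second one follows as in \cite{BG}, by applying the embedding $L^\infty(I;L^2)\cap L^2(I;H^1)\subset L^{10/3}(Q)$ to $\theta^{(1-\sigma)/2}$ and then H\"older's inequality. The same embedding bounds $\vv$ in $L^{10/3}(Q)$. For fixed $\eps$, it also applies to $\sqrt{U(\rh)}$ by \eqref{est-v}, so that
\begin{align}\label{est-fixed}
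\|U(\rh)\|_{L^{5/3}(Q)}+\|P_\eps(\rh)\|_{L^{4/3}(Q)}\le C_\eps\,.
\end{align}

\medskip{\it Step 3: Compactness of velocities and temperatures, and the limit $N\to\infty$.}
The following argument will be used twice, for $N\to\infty$ and later for $\eps\to0$. We index the sequence by $n$. It requires only the above estimates and a bound for $P_\eps(\rh_n)$ in $L^1(Q)$.

By \eqref{app-a}, $\rh_n\to\rh$ in $C_{\rm w}(I;L^2)$, and so $\rh_n\vv_n\rightharpoonup\rh\vv$. For each $\uu\in\bigcup_NV_N$, the functions $t\mapsto\int_\Om\rh_n\vv_n{\cdot}\uu\dx$ have uniformly bounded variation. Helly's theorem gives $\rh_n\vv_n(t)\rightharpoonup\rh\vv(t)$ in $L^2$ for a.a.\ $t$. By compact embedding and dominated convergence,
\begin{align}\label{conv-v}
\rh_n\vv_n\to\rh\vv\ \text{ in }L^3(I;W^{-1,3}(\Om)),\qquad\text{ and then }\qquad\vv_n\to\vv\ \text{ in }L^3(Q)\,.
\end{align}
Indeed, the first convergence implies $\int_Q\rh_n|\vv_n{-}\vv|^2\dxt\to0$, while $\rh_n\ge\rh_-$ and $\vv_n$ is bounded in $L^{10/3}(Q)$.

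For the temperatures we use the following fact, cf.\ \cite[Lemma~5.1]{Lio}. Let $a_n$ be bounded in $L^q(Q)$ with $q>1$, and let $t\mapsto\int_\Om a_n\varphi\dx$ have uniformly bounded variation for each $\varphi\in C_c^\infty(\Om)$. Let $b_n$ be bounded in $L^\infty(Q)\cap L^1(I;W^{1,1})$. Then the weak limit of $a_nb_n$ is the product of the weak limits. This holds because $a_n^h$ converges strongly while $b_n-b_n^h$ is uniformly small.

Put $W=\rh w$ and $b_n=\arctan\theta_n$. By \eqref{heat-w}, the fact applies to $a_n=W(\rh_n,\theta_n)$, up to the error $w_N-w$ which vanishes in the limit. By \eqref{app-a} and \eqref{est-rho}, it also applies to $a_n=W(\rh_n,k)$ for any constant $k\ge\theta_*$. Hence the Young measure of $(\rh_n,\theta_n)$, with variables $(r,\vartheta)$ and expectation $\av\cdot$, satisfies a.e.
\[
\big\langle\big(W(r,\vartheta)-W(r,k)\big)\big(\arctan\vartheta-\av{\arctan\vartheta}\big)\big\rangle=0
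\]
for all rational $k\ge\theta_*$, and by continuity for all $k\ge\theta_*$. Choose $k$ with $\arctan k=\av{\arctan\vartheta}$. As $W(r,\cdot)$ is strictly increasing, we find $\vartheta=k$ almost surely. With \eqref{est-theta} and the compactness of the trace operator on $W^{1,s}(\Om)$, $s>1$, this gives
\begin{align}\label{conv-theta}
\theta_n\to\theta\quad\text{ in }L^q(Q)\ \text{ for }q<5/3\quad\text{ and in }L^1(\varSigma)\,.
\end{align}

Now let $N\to\infty$ with $\eps$ fixed. By \eqref{est-rho} and the Aubin-Lions theorem, the densities converge strongly in $L^2(I;H^1)$. By \eqref{est-fixed}, $U(\rh)$ and $P_\eps(\rh)$ converge in $L^1(Q)$. The limit inherits all the estimates, including the above bounds on variations, and solves \eqref{app-a} a.e. With $S=\bbD\nabla\vv-\pi\bbI$, it satisfies
\begin{align}\label{mom-eps}
\int_Q\rh\vv{\cdot}\partial_t\uu+(\vv{\otimes}\jj-S){:}\nabla\uu+P_\eps(\rh)\dv\uu+\rh\ff{\cdot}\uu\dxt+\int_\Om\rh_{0,\eps}\vv_0{\cdot}\uu(0)\dx=0\,.
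\end{align}
By density, this holds for all $\uu\in L^\infty(I;W_0^{1,4})\cap C(\overline Q)$ with $\partial_t\uu\in L^{3/2}(Q)$ and $\uu(T)=\bm0$.

We also pass to the limit in \eqref{heat-w}, in \eqref{app-c} divided by $\theta$, and in the sum of \eqref{mech} and the integrated \eqref{heat-w}. In the first two relations we drop the term with $U''$ and use weak lower semicontinuity for the other quadratic terms. We obtain (\ref{weak}d,e) and the integrated balance \eqref{energy}, with the regularized initial data and with the following modifications:
\begin{align}\label{modif}
\begin{minipage}{36em}
the mass flux is $\jj$ instead of $\rh\vv$; the energy contains also $\eps U(\rh)$; and the right-hand sides of \eqref{weak-d} and \eqref{energy} contain the additional source $\pi\,\eps\Delta\log\rh$.
\end{minipage}
\end{align}

\medskip{\it Step 4: Estimate of the reaction pressure.}
Let $(\rh_n,\vv_n,\theta_n)$ be these solutions for $\eps=\eps_n\to0$, and put $P_n=P_{\eps_n}(\rh_n)$. The mean value $M_n$ of $\rh_n$ is constant in time and stays away from $\rh_\pm$ by \eqref{ass-mean}. We use the Bogovski\u\i\ operator $\mathcal B$. It is a right inverse of the divergence, it is bounded from the mean-free functions in $L^q$ into $W_0^{1,q}$ for $1<q<\infty$, and $\|\mathcal B\dv\jj\|_{L^2}\le C\|\jj\|_{L^2}$ if $\jj{\cdot}\nn=0$; see \cite[Chap.\,10]{FN}. The field $\mathcal B(\rh_n{-}M_n)$ is bounded in $L^\infty(I;W_0^{1,4})$, and its time derivative $-\mathcal B\dv\jj_n$ is bounded in $L^2(Q)$. Using it in \eqref{mom-eps}, with a monotone cut-off near $t=T$, gives $\int_QP_n(\rh_n{-}M_n)\dxt\le C$. Since $P_n(\rh_n{-}M_n)\ge|P_n|/C-C$, we obtain
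\begin{align}\label{est-P}
\|P_n\|_{L^1(Q)}\le C\,.
\end{align}
Thus \eqref{conv-v} and \eqref{conv-theta} hold for this sequence. The positive and negative parts $P_n^\pm$ converge weakly* to measures $P_\pm$, and we put $P=P_+-P_-$. Since $P_\eps\to0$ locally uniformly on $(\rh_-,\rh_+)$, the bound \eqref{est-P} implies
\begin{align}\label{contact}
(\rh_+-\rh_n)P_n^+\to0,\qquad(\rh_n-\rh_-)P_n^-\to0,\qquad\eps_nU(\rh_n)\to0\qquad\text{ in }L^1(Q)\,.
\end{align}
By \eqref{est-rho}, $\eps_n\nabla\rh_n\to0$ in $L^4(Q)$ and $\eps_n\Delta\log\rh_n\rightharpoonup0$ in $L^2(Q)$. In particular, \eqref{weak-a} holds.

We fix a Young measure of $(\rh_n,\nabla\vv_n)$, cf.\ \cite{Ped}. At a.e.\ point $(t,x)$, it is a probability with random variables $(r,L)$ such that $\av r=\rh$, $\av L=\nabla\vv$, and $\av{|L|^2}<\infty$. For a random variable $X$, we write $\delta X=X-\av X$ and $\|X\|_q=\av{|X|^q}^{1/q}$. Put
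\[
y=\|\delta r\|_2\,,\qquad\lambda(y)=1+\log(\rh_+/y)\,,\qquad m=1+|\nabla\vv|+|P_{\rm a}|\in L^1(Q)\,.
\]
The aim of Steps 5--7 is to prove
\begin{align}\label{key}
-\av{\delta(r^2)\tr L}\le C\,m\,y^2\lambda(y)\qquad\text{a.e.\ on }Q\,.
\end{align}
It suffices to do so on $I{\times}B$ for an arbitrary ball $B$ with $\overline B\subset\Om$, along a further subsequence, provided $C$ does not depend on $B$.

\medskip{\it Step 5: An algebra of slow sequences.}
Extend $\vv_n$ by zero and fix $\zeta\in C_c^\infty(\Om)$ with $\zeta=1$ on $B$. A sequence $Z=(Z_n)$ of functions supported in $I{\times}\operatorname{supp}\zeta$ will be called {\it slow} if
\begin{subequations}\label{slow}\begin{align}
&Z_n&&\text{is bounded in }L^\infty(I;L^q)\ \text{ for all }q<\infty,\\
&\partial_tZ_n+\dv(Z_n\vv_n)&&\text{is bounded in }L^s(Q)\ \text{ for all }s<2,\\
&\sqrt{\eps_n}\,\nabla Z_n&&\text{is bounded in }L^s(Q)\ \text{ for all }s<4.
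\end{align}\end{subequations}
By \eqref{est-rho}, the sequences $\zeta$ and $\zeta\rh_n$ are slow. Each term of a slow sequence is a Sobolev function of $(t,x)$. The product and chain rules therefore show that slow sequences form an algebra, which is stable under the truncations $T_k(z)=k\arctan(z/k)$, $k\in\mathbb N$.

Let $\Delta^{-1}$ be the Newtonian potential on $\R^d$ and $R_{jk}=\partial_j\partial_k\Delta^{-1}$. Calder\'on's commutator theorem \cite{Cal} states that
\begin{align}\label{Calderon}
\big\|\nabla\big(a\,R_{jk}z-R_{jk}(az)\big)\big\|_{L^s(\R^d)}\le C_q\|\nabla a\|_{L^2(\R^d)}\|z\|_{L^q(\R^d)},\qquad\frac1s=\frac12+\frac1q,\quad2<q<\infty\,.
\end{align}
Since
\[
\partial_tR_{jk}Z_n+\dv(\vv_nR_{jk}Z_n)=R_{jk}\big(\partial_tZ_n+\dv(Z_n\vv_n)\big)+\dv\big(\vv_nR_{jk}Z_n-R_{jk}(\vv_nZ_n)\big),
\]
slow sequences are stable also under $Z\mapsto\zeta R_{jk}Z$.

Let $\cA$ be the smallest set of sequences containing $\zeta$ and $\zeta\rh_n$ and closed under rational linear combinations, products, all $T_k$, and all $\zeta R_{jk}$. It is a countable set of slow sequences. Let $\cA_{\rm b}$ consist of its uniformly bounded members. For $Z\in\cA^{d\times d}$, we put
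\[
\uu_n=\Delta^{-1}\dv Z_n\qquad\text{and}\qquad\varPi Z=(\zeta\nabla\uu_n)\in\cA^{d\times d}.
\]
By (\ref{slow}a,b), we may assume that every member of $\cA$ converges in $C_{\rm w}(I;L^q)$ for all $q<\infty$. Then $\uu_n\to\uu$ uniformly on $I{\times}B$. Omitting $n$ and summing over $k,l$, we have
\[
\partial_tu_i+\vv{\cdot}\nabla u_i=\partial_k\Delta^{-1}\big(\partial_tZ_{ik}+\dv(Z_{ik}\vv)\big)+v_lR_{kl}Z_{ik}-R_{kl}(v_lZ_{ik})\,.
\]
Hence \eqref{Calderon} gives
\begin{align}\label{Dtu}
\partial_t\uu_n+(\vv_n{\cdot}\nabla)\uu_n\rightharpoonup\partial_t\uu+(\vv{\cdot}\nabla)\uu\quad\text{ in }L^{3/2}(I;W^{1,3/2}(B))\,,
\end{align}
and in particular $\partial_t\uu\in L^{3/2}(I{\times}B)$.

We now take the joint Young measure, on a countable product of real lines, of $\nabla\vv_n$ and all members of $\cA$. Each $Z\in\cA$ becomes a random variable with finite moments, denoted again by $Z$. Sums, products, and truncations are respected, and on $I{\times}B$ the generators become $1$ and $r$. The relations derived below are countably many, so they hold simultaneously at a.e.\ point of $I{\times}B$.

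If ${\bm a}_n\to{\bm a}$ in $L^2$, $\nabla{\bm a}_n$ is bounded in $L^2$, and the matrices $Y_n$ are divergence-free and bounded in $L^3$ on $I{\times}B$, then $\nabla({\bm a}_n{-}{\bm a}){:}Y_n\rightharpoonup0$ by integration by parts. Both $Z-\varPi Z$ and $(\varPi Z)^\top-(\tr\varPi Z)\bbI$ are divergence-free in $B$. Thus, for $Z,Z'\in\cA^{d\times d}$,
\begin{align}\label{divcurl}
\av{\delta L{:}(Z-\varPi Z)}=0,\qquad\av{\delta\varPi Z'{:}(Z-\varPi Z)}=0,\qquad\av{\delta\varPi Z{:}(\varPi Z)^\top}=\|\delta\tr\varPi Z\|_2^2\,.
\end{align}
Moreover, for $b\in\cA$ and integers $q\ge2$,
\begin{align}\label{CZ}
\|\delta\varPi(b\bbI)\|_q\le C_d\,q\,\|\delta b\|_q\,.
\end{align}
To see this, let $z_n=\Delta^{-1}(b_n-\av b)$, which tends to $0$ in $C(I;C^1(\overline B))$. Apply the Calder\'on-Zygmund inequality $\|\nabla^2z\|_{L^q}\le C_d\,q\|\Delta z\|_{L^q}$, cf.\ \cite[Chap.\,II]{Ste}, to $\varphi z_n$ with $\varphi\in C_c^\infty((0,T){\times}B)$. Integrating its $q$-th power in time and letting $n\to\infty$ gives the $q$-th power of \eqref{CZ} integrated against $|\varphi|^q$, and $\varphi$ is arbitrary.

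At a fixed point $(t,x)$, let $\cF$ be the $\sigma$-algebra generated by $\cA$. The algebra $\cA_{\rm b}$ contains the rational constants and generates $\cF$. By the monotone class theorem, it is dense in $L^q(\cF)$ for all $q<\infty$. Let $\cG\subset L^2(\cF)^{d\times d}$ be the closure of $\{\delta\varPi Z;\ Z\in\cA^{d\times d}\}$. We record three consequences of \eqref{divcurl} and \eqref{CZ}.

First, let $G$ be the orthogonal projection of $\delta L$ onto $\cG$. Then $\delta L-G$ is orthogonal to both $\varPi Z$ and $Z-\varPi Z$, and so to all of $L^2(\cF)^{d\times d}$. In terms of conditional expectations,
\begin{align}\label{G}
\mathbb E[L|\cF]=\nabla\vv+G\quad\text{ with }\ G\in\cG\,,\qquad\text{ and we put }\quad g=\mathbb E[\tr L|\cF]=\dv\vv+\tr G\,.
\end{align}
Second, the last identity in \eqref{divcurl} gives Korn's inequality on $\cG$:
\begin{align}\label{Korn}
2\|\dev\sym G'\|_2^2=\|G'\|_2^2+(1-2/d)\|\tr G'\|_2^2\ge\|G'\|_2^2\qquad\text{for }G'\in\cG\,.
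\end{align}
Third, $Jb=\delta\varPi(b\bbI)$ extends by continuity to a linear operator $J:L^2(\cF)\to\cG$. Its values are symmetric matrices and, for $G'\in\cG$ and integers $q\ge2$,
\begin{align}\label{J}
\tr Jb=\delta b,\qquad\av{Jb{:}G'}=\av{b\tr G'},\qquad\|Jb\|_2=\|\delta b\|_2,\qquad\|Jb\|_q\le2C_d\,q\,\|b\|_q\,.
\end{align}

\medskip{\it Step 6: The conditioned pressure and complementarity.}
Let $Z\in\cA^{d\times d}$ be such that $b_n=\dv\uu_n$ is uniformly bounded on $I{\times}B$, and let $\overline b=\dv\uu$. We claim that, for all $\varphi\in C_c^\infty([0,T){\times}B)$,
\begin{align}\label{flux}
\lim_{h\to0}\lim_{n\to\infty}\int_Q\varphi\,P_n\big(b_n-\overline b^{\,h}\big)\dxt=\int_Q\varphi\,\av{S{:}\delta\varPi Z}\dxt\,.
\end{align}
Here $S=\bbD(r,\theta)L-\pi(r,\theta)\bbI$, where $\theta=\theta(t,x)$ is deterministic by \eqref{conv-theta}.

We use $\varphi(\uu_n-\uu^h)$ in \eqref{mom-eps}. The force term, the initial term, and all terms where a derivative falls on $\varphi$ are bounded by $C\sup|\uu_n-\uu^h|$, by \eqref{est-v} and \eqref{est-P}. They vanish in the double limit. The term with $\eps_n\vv_n{\otimes}\nabla\rh_n$ tends to zero as $n\to\infty$. By \eqref{conv-v} and \eqref{Dtu}, the remaining inertial term converges to
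\[
\int_Q\varphi\,\rh\vv{\cdot}\big(\partial_t+\vv{\cdot}\nabla\big)(\uu-\uu^h)\dxt\,.
\]
This vanishes as $h\to0$, because $\vv\in L^3$, $\partial_t\uu\in L^{3/2}$, and $\nabla\uu\in L^3$. Finally, $S_n{:}\nabla\uu_n$ is equi-integrable, and so $\int_Q\varphi S_n{:}\nabla(\uu_n{-}\uu^h)\dxt$ tends to the right-hand side of \eqref{flux}. This proves the claim.

For $b\in\cA_{\rm b}$, we may assume that $P_nb_n$ converges weakly* to a measure. Let $\varLambda(b)$ be the density of its absolutely continuous part. The function $\overline b^{\,h}$ is continuous, so $P_n\overline b^{\,h}$ converges to $\overline b^{\,h}P$. As $h\to0$, we have $\overline b^{\,h}P_{\rm a}\to\overline bP_{\rm a}$ in $L^1_{\rm loc}$. The singular parts of $\overline b^{\,h}P$ are dominated by one fixed singular measure, so their limit is singular. Taking the absolutely continuous parts in \eqref{flux} for $Z=b\bbI$ yields
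\[
\varLambda(b)=P_{\rm a}\av b+\av{S{:}Jb}\,.
\]
At a.e.\ point, $\varLambda$ is thus continuous with respect to $\|\cdot\|_2$. Hence there is $\wP\in L^2(\cF)$ with
\[
\varLambda(b)=\av{\wP b}\quad\text{ for }b\in\cA_{\rm b}\,,\qquad\text{ and }\qquad\av\wP=P_{\rm a}\,.
\]
In this way the concentrating pressures are represented by a square integrable random variable.

For a general $Z\in\cA^{d\times d}$, put $b=\tr\varPi Z$ and $Z^k=Z-(b-T_kb)\bbI$. Then $\tr\varPi Z^k=T_kb$ on $I{\times}B$, so \eqref{flux} applies to $Z^k$ and gives $\av{S{:}\delta\varPi Z^k}=\av{\wP\,\delta T_kb}$. Also $\delta\varPi(Z{-}Z^k)=J(b{-}T_kb)\to0$ in $L^2(\cF)$. Letting $k\to\infty$ and using density and \eqref{G}, we obtain
\begin{align}\label{cell}
\big\langle\big(\bbD(r,\theta)(\nabla\vv+G)-\pi(r,\theta)\bbI\big){:}G'\big\rangle=\av{\wP\tr G'}\qquad\text{for all }G'\in\cG\,.
\end{align}

We next show that, almost surely,
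\begin{align}\label{signs}
\wP\in N(r)\qquad\text{and}\qquad\wP\,g\le0\,.
\end{align}
Let $b\in\cA_{\rm b}$. By \eqref{contact}, the limit of $P_nb_n^2(\rh_n{-}\rh_-)$ is a non-negative measure, and the limit of $P_nb_n^2(\rh_+{-}\rh_n)$ is a non-positive one. Thus $\av{\wP b^2(r{-}\rh_-)}\ge0\ge\av{\wP b^2(\rh_+{-}r)}$. By the density of $\cA_{\rm b}$ in $L^4(\cF)$, we get $\wP(r{-}\rh_-)\ge0\ge\wP(\rh_+{-}r)$, which is the first assertion.

For the second one, take a convex non-decreasing $\beta\in C^2(\R)$ with $\beta=0$ on $(-\infty,-1]$ and $\beta'(0)=1$. Put $\beta_\sigma(r)=\sigma\beta((r{-}\rh_+)/\sigma)$ for $0<\sigma<1$. On $[\rh_-,\rh_+]$, we have $0\le\beta_\sigma\le\sigma$ and $0\le\beta_\sigma'\le1$, and $\beta_\sigma'\to1_{\{\rh_+\}}$ as $\sigma\to0$. By \eqref{app-a}, the function $z_n=\beta_\sigma(\rh_n)$ satisfies
\begin{align}\label{sub}
\partial_tz_n+\vv_n{\cdot}\nabla z_n-\eps_n\Delta z_n\le-\rh_n\beta_\sigma'(\rh_n)\dv\vv_n\,.
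\end{align}
The test by $z_n$ gives $\eps_n\|\nabla z_n\|_{L^2(Q)}^2\le C\sigma$. The test by $\phi_n=\varphi b_n^2$ with $0\le\varphi\in C_c^\infty((0,T){\times}B)$ then gives, by \eqref{slow},
\[
\int_Q\phi_n\rh_n\beta_\sigma'(\rh_n)\dv\vv_n\dxt\le\int_Qz_n\big(\partial_t\phi_n+\dv(\phi_n\vv_n)\big)-\eps_n\nabla z_n{\cdot}\nabla\phi_n\dxt\le C_{b,\varphi}\sqrt\sigma\,.
\]
Letting $n\to\infty$ and then $\sigma\to0$, we find $\av{b^2\,1_{\{r=\rh_+\}}\tr L}\le0$. Therefore $g\le0$ on $\{r=\rh_+\}$. The reflected function $\sigma\beta((\rh_-{-}r)/\sigma)$ gives in the same way $g\ge0$ on $\{r=\rh_-\}$. This proves \eqref{signs}.

\medskip{\it Step 7: The logarithmic estimate.}
Fix a point where all the above relations hold and $y>0$; for $y=0$, \eqref{key} is trivial. Put
\[
\bbD_0=\bbD(\rh,\theta),\qquad\bbD_1=\bbD(r,\theta)-\bbD_0,\qquad\pi_1=\pi(r,\theta)-\pi(\rh,\theta),\qquad\nu=K(\rh,\theta)+\Big(2-\frac2d\Big)\mu(\rh,\theta)\,.
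\]
Then $|\bbD_1|+|\pi_1|\le C|\delta r|$ and $1/C\le\nu\le C$. By \eqref{J} and the symmetry of $Jb$,
\begin{align}\label{D0}
\av{\bbD_0Jb{:}G'}=\nu\av{b\tr G'}\qquad\text{for }b\in L^2(\cF),\ G'\in\cG\,.
\end{align}
The number $F=\nu\dv\vv-P_{\rm a}$ plays the role of the effective viscous flux. We cut $g$ off at the level $|F|/\nu\le Cm$, and split $G$ accordingly:
\[
g_0=\max\Big({-}\frac{|F|}\nu,\min\Big(g,\frac{|F|}\nu\Big)\Big),\qquad g_1=g-g_0,\qquad G_0=Jg_0,\qquad G_1=G-G_0\in\cG\,.
\]
Then $\tr G_1=\delta g_1$ and $\nu g_0g_1=|F||g_1|$. Also $\wP g_1\le0$ by \eqref{signs}, since $g_1$ has the sign of $g$.

We take $G'=G_1$ in \eqref{cell}. Deterministic terms drop out because $\av{G_1}=0$. Using \eqref{D0} and $P_{\rm a}-\nu\av{g_0}=\nu\av{g_1}-F$, we obtain
\begin{align*}
\av{\bbD(r,\theta)G_1{:}G_1}+\big\langle\big(\bbD_1(\nabla\vv{+}G_0)-\pi_1\bbI\big){:}G_1\big\rangle
&=\av{(\wP-\nu g_0)\,\delta g_1}\\
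&=\av{\wP g_1}-|F|\av{|g_1|}+F\av{g_1}-\nu\av{g_1}^2\le0\,.
\end{align*}
By \eqref{Korn}, it follows that
\begin{align}\label{G1}
\|G_1\|_2\le C\big(my+\|\delta r\,G_0\|_2\big)\,.
\end{align}
Since $g_0$ is bounded, \eqref{J} gives $\|G_0\|_q\le Cqm$. As $|\delta r|\le\rh_+$, H\"older's inequality gives, for integers $q\ge4$,
\[
\|\delta r\,G_0\|_2\le\|\delta r\|_{2q/(q-2)}\|G_0\|_q\le C\,q\,m\,y\,(\rh_+/y)^{2/q}.
\]
We choose the least integer $q\ge3+\lambda(y)$ and obtain $\|\delta r\,G_0\|_2\le Cmy\lambda(y)$. With \eqref{G1} and the boundedness of $\bbD_1$, this yields
\begin{align}\label{pert}
\|\bbD_1(\nabla\vv+G)-\pi_1\bbI\|_2\le Cmy\lambda(y)\,.
\end{align}

Finally, we take $G'=J(r^2)$ in \eqref{cell}. By \eqref{D0} and the symmetry of $\bbD_0$,
\[
\nu\av{\delta(r^2)\,g}=\av{\wP\,\delta(r^2)}-\big\langle\big(\bbD_1(\nabla\vv{+}G)-\pi_1\bbI\big){:}J(r^2)\big\rangle\,.
\]
The first term on the right is non-negative, because $\wP\in N(r)$ and $\rh_-^2\le\av{r^2}\le\rh_+^2$. The second one is bounded by $Cmy^2\lambda(y)$, by \eqref{pert} and $\|J(r^2)\|_2\le Cy$. Since $\av{\delta(r^2)\,g}=\av{\delta(r^2)\tr L}$, we have proved \eqref{key}. The constant depends only on $d$, $\rh_\pm$, and the bounds in (\ref{ass}b,c).

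\medskip{\it Step 8: Strong convergence of the densities and the limit $\eps\to0$.}
We use the DiPerna-Lions theory \cite{DL}. If $\vv\in L^2(I;H_0^1)$ and a bounded vector-valued function $z$ solves $\partial_tz+\dv(z\vv)\in L^1(Q)$ weakly with an initial datum, then $z\in C(I;L^1)$ and the chain rule holds for all $C^1$-functions of $z$. In particular, $\rh\in C(I;L^1)$ and $\partial_t\rh^2+\dv(\rh^2\vv)=-\rh^2\dv\vv$. On the other hand, \eqref{app-a} gives
\[
\partial_t\rh_n^2+\dv(\rh_n^2\vv_n)=-\rh_n^2\dv\vv_n+\eps_n\Delta\rh_n^2-2\eps_n|\nabla\rh_n|^2,
\]
where the last term is non-positive and bounded in $L^2(Q)$. We pass to the limit and subtract the equation for $\rh^2$. The variance $V=y^2=\av{r^2}-\rh^2$ then solves a transport equation with a source in $L^2(Q)$, with $V(0)=0$. By \eqref{key},
\[
\partial_tV+\vv{\cdot}\nabla V\le-\av{\delta(r^2)\tr L}-2V\dv\vv\le Cm\,\omega(V)\quad\text{ with }\ \ \omega(V)=V\lambda(\sqrt V)\,.
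\]
Put $\varPhi_\sigma(V)=\int_0^V{\rm d}s/(\sigma{+}\omega(s))$. The chain rule for $\rh\,\varPhi_\sigma(V)$ gives
\[
\int_\Om\rh(t)\,\varPhi_\sigma(V(t))\dx\le C\rh_+\|m\|_{L^1(Q)}\qquad\text{for all }\sigma>0\text{ and }t\in I\,.
\]
Since $\int_0{\rm d}s/\omega(s)$ diverges, $\varPhi_\sigma(V)\to\infty$ as $\sigma\to0$ wherever $V>0$. Hence $V=0$ a.e., which means that
\[
\rh_n\to\rh\qquad\text{strongly in }L^q(Q)\ \text{ for all }q<\infty\,.
\]

Together with \eqref{conv-v} and \eqref{conv-theta}, this gives the a.e.\ convergence of all coefficients. So \eqref{mom-eps} passes to \eqref{weak-b}. The modifications \eqref{modif} disappear: $\eps_n\nabla\rh_n\to0$ in $L^4(Q)$, $\eps_nU(\rh_n)\to0$ in $L^1(Q)$, and $\pi(\rh_n,\theta_n)$ converges strongly in $L^2(Q)$ while $\eps_n\Delta\log\rh_n\rightharpoonup0$. The convective heat flux converges by \eqref{est-theta}, since $3/5+1/3<1$. Weak lower semicontinuity yields (\ref{weak}d,e). The energy density converges in $L^1(Q)$, so the integrated balance \eqref{energy} holds for a.a.\ $t$.

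To prove \eqref{weak-c}, we use \eqref{flux} with $Z=\zeta\rh_n\bbI$. Its right-hand side now vanishes, because $\|Jr\|_2=y=0$. By \eqref{contact}, it thus reads
\[
\lim_{h\to0}\Big(\int\varphi\,(\rh_+-\rh^h)\,{\rm d}P_++\int\varphi\,(\rh^h-\rh_-)\,{\rm d}P_-\Big)=0\,.
\]
For $\varphi\ge0$, both integrals are non-negative. A partition of unity then gives \eqref{weak-c}.

It remains to prove the two pointwise assertions for an arbitrary weak solution. By \eqref{weak-c} and Fatou's lemma, $(\rh_+{-}\rh)(P_+)_{\rm a}=(\rh{-}\rh_-)(P_-)_{\rm a}=0$ a.e., which implies $P_{\rm a}\in N(\rh)$. Renormalizing \eqref{sys-a} by $\beta_\sigma$ and letting $\sigma\to0$ gives $1_{\{\rh=\rh_+\}}\dv\vv=0$. The reflected function gives the same for $\rh_-$.
\hfill$\Box$

\begin{remark}[{\sl Consistency of the weak formulation}]\upshape
If a weak solution is smooth up to $t=0$ and attains its initial data, then $P\dv\vv=0$ and \eqref{weak-b} can be tested by $\vv$. Subtracting the result from the total energy balance shows that \eqref{weak-d} is an equality. Thus the solution is classical. In general, the difference of the two sides of \eqref{weak-d} is a non-negative measure, which returns any additional loss of kinetic energy as heat. We do not know whether it vanishes.
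\end{remark}

\section{Concluding remarks}\label{sec-rem}

We end with a by-product of Theorem~\ref{thm} and with comments on what the theorem does not cover.

\begin{remark}[{\sl Congested flows}]\upshape
If $\pi$, $\mu$, and $K$ do not depend on $\theta$, then (\ref{sys}a,b) decouples from the heat equation. Theorem~\ref{thm} then gives global weak solutions to the two-sided version of the model of \cite{LM}, with arbitrary Lipschitz density-dependent viscosities $\mu>0$ and $K\ge0$ and with a possibly non-monotone pressure.
\end{remark}

\begin{remark}[{\sl Mushy layers and kinetic undercooling}]\upshape
A mass flux through a sharp interface between phases of different densities forces a jump of the normal velocity, which is incompatible with $\vv(t)\in H^1$. The phase change in \eqref{Stefan} therefore takes place in mushy layers, and our solutions are not solutions of the sharp-interface model of \cite{PS}. In these layers the mean normal pressure is $p_{\rm m}(\theta)-Ka\rh\dot\chi$. The bulk viscosity thus acts as a kinetic undercooling, similar to the phase relaxation in \cite{Rou}. It is not needed here, since $K=0$ is allowed.
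\end{remark}

\begin{remark}[{\sl Closed containers}]\upshape
For two incompressible phases in a rigid container, the total mass of each phase is conserved. Ice then melts in some places and freezes in others, and the pressure adjusts accordingly. Net melting is possible in the variant of Remark~\ref{rem-comp}. Open boundaries are not treated.
\end{remark}

\begin{remark}[{\sl Elasticity and fracture}]\upshape
The viscosity of the solid may be arbitrarily large, but it has to be finite. This corresponds to the slow, creeping regime of the Jeffreys rheology in \cite{Rou}. An elastic shear strain would be a further slow variable. However, its oscillations are driven directly by $G_0$ from Step~7, for which we have no bound in terms of $y$. Combining incompressible phases of different densities with elasticity or fracture therefore remains open, as does the limit towards a rigid solid.
\end{remark}

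\end{document}
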